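# Classical estimation of linear-optical expectation values at the operator-norm scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a classical algorithm that estimates, to additive error $\epsilon$, any product observable of operator norm at most one and finite photon-number resolution in a linear-optical circuit. The inputs may be Fock states or other zero-mean states with bounded photon number. The running time is polynomial in the number of modes and in $1/\epsilon$ whenever the block of the interferometer joining occupied inputs to measured outputs has norm at most a constant below one. This condition holds for every interferometer at any constant loss rate, and for extensive subsystems of many lossless circuits. The Hilbert–Schmidt norm, which governs the algorithm of Lim and Oh, can be exponentially large or infinite for these observables. As an application, we estimate nonlinearly grouped probabilities of lossy boson sampling, including click and collision counts, in the worst case.

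*Introduction.—* Boson sampling [1] is believed to be classically hard, but most proposed applications use the device only to estimate an average. For an observable of operator norm one measured mode by mode, $O(\epsilon^{-2})$ runs give error $\epsilon$. A classical competitor should be held to the same normalization.

Lim and Oh [2] estimate a product observable $O_A$ on a subsystem $A$, for any product input, at a cost proportional to $\|O_A\|_2^2\,\mathrm{Tr}\rho_A^2$. They also handle layers of phase shifters. Later work covers Gaussian circuits with few adaptive measurements [3], entangled inputs [4], and linear statistics of the photon numbers [5].

These methods miss simple observables. The characteristic function of the total click number is the expectation value of a product of factors $z\mathbb 1+(1-z)|0\rangle\langle0|$ with $|z|=1$. Such a product has infinite Hilbert–Schmidt norm, and expanding it into finite-rank terms costs $(1+|1-z|)^{|A|}$. Nonlinear groupings of outcomes are left open in Refs. [2,5].

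More is known when the circuit is random. There are estimators for broad classes of observables [6,7], and recent samplers tolerate any constant loss [8–10]. To our knowledge, these guarantees require random or suitably flat interferometers. Phase-space estimators for click statistics have also been developed for Gaussian inputs [11,12].

In this work, we replace the Hilbert–Schmidt norm by the operator norm for non-Gaussian inputs and worst-case interferometers, under one spectral condition. We show that an expectation value, including its phase, is either negligible or recoverable from weakly perturbed observables.

This kind of dichotomy has been used for output probabilities of shallow qubit circuits [13,14]. Interpolation from the identity is due to Barvinok [15] and was applied to product observables in Ref. [16]. Those circuit algorithms rely on small light cones, which a dense interferometer lacks. We use a logarithmic Sobolev inequality in phase space instead.

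*Approximation of expectation values.—* Fix a finite set $\mathcal S$ of single-mode states, pure or mixed, each with finitely many Fock components and with $\mathrm{Tr}\,\rho a=0$. Fock states, their mixtures, and superpositions such as $(|0\rangle+|2\rangle)/\sqrt2$ qualify. An $M$-mode interferometer $U$ receives $\bigotimes_j\rho_j$ with $\rho_j\in\mathcal S$. We call an input *occupied* if it is not the vacuum.

Let $T$ be the block of $U$ with rows in $A$ and occupied columns. The state on $A$ depends on $U$ only through $T$, and lossy circuits are included by adding environment modes.

An operator has *resolution $d$* if it belongs to the algebra
$$\mathcal A_d=\Big\{\sum_{k,l<d}O_{kl}|k\rangle\langle l|+O_{dd}\,\Pi_{\ge d}\Big\},$$
where $\Pi_{\ge d}$ projects onto at least $d$ photons. Threshold detectors have $d=1$. The operators need not be diagonal or Hermitian.

**Theorem 1 (Operator-norm approximation).** *Fix $\mathcal S$, $d$ and $0<\eta<1$. There is a constant $C$ with the following property. If $\|T\|\le\eta$, and $O_i\in\mathcal A_d$ satisfy $\|O_i\|\le1$, then $\langle\bigotimes_{i\in A}O_i\rangle$ can be approximated within additive error $\epsilon\le1/2$, with probability $1-\delta$, in time*
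$$\mathrm{poly}(M)+O\big(M^2\epsilon^{-C}\log(1/\delta)\big).$$

*Proof sketch.* (See Sec. S6 for the full proof.) Write $O_i=\mathbb 1+\Delta_i$ and $Z(t)=\langle\bigotimes_i(\mathbb 1+t\Delta_i)\rangle$. Theorem 2 below gives a computable number $\Theta$ with $|Z(1)|\le e^{-c\Theta}$, so we may output zero unless $\Theta=O(\log\epsilon^{-1})$.

After a known exponential factor is removed, $Z(t)$ has an unbiased estimator with second moment $e^{O(\Theta)}$ for small $t$. The same function is bounded by $e^{O(\Theta)}$ on a fixed complex neighborhood of $[0,1]$. Analytic continuation to $t=1$ therefore has polynomial cost. ∎

The condition on $T$ holds in two natural settings.

- **Constant loss.** If the sources or detectors have efficiency at most $\eta^2$, then $\|T\|\le\eta$ for every interferometer, and $A$ may contain all outputs.
- **Lossless subsystems.** Suppose each row of $U$ has squared weight at most $\gamma<1$ on the occupied inputs. By Corollary 1.5 of Ref. [17], for every $k$ the outputs split into $k$ subsystems with $\|T\|\le\sqrt\gamma+1/\sqrt k$. For a large enough constant $k$, Theorem 1 applies to each of them, and one has at least $M/k$ modes.

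*Decay of product observables.—* Put $W=T/\eta$, and let $n_j$ be the highest Fock level of $\rho_j$. For each output $i$ define
$$w_{i,l}=\sum_{\substack{\sum_jr_j=l\\0\le r_j\le n_j}}\prod_j|W_{ij}|^{2r_j},\qquad \theta_i(B)^2=\sum_{k,l=0}^{d+1}|\langle k|B|l\rangle|^2\,w_{i,\min(k,l)}.$$
For $l\le d$, the weight $w_{i,l}$ is comparable to the probability of finding $l$ photons in mode $i$. Thus $\theta_i$ discounts levels that are rarely reached.

Multiply each $O_i$ by a known phase so that $\langle0|O_i|0\rangle\ge0$. With $\Delta_i=O_i-\mathbb 1$, set
$$\Theta=\sum_{i\in A}\big[\theta_i(\Delta_i)^2-\mathrm{Re}\langle\Delta_i\rangle\big].$$
Both contributions are nonnegative.

**Theorem 2 (Decay bound).** *Under the assumptions of Theorem 1, $|\langle\bigotimes_iO_i\rangle|\le e^{-c\Theta}$, where $c>0$ depends only on $\mathcal S,d,\eta$.*

*Proof sketch.* (See Sec. S5.) Absorbing some loss into $O_i$ shrinks it by an amount controlled by $\mathbb 1-O_i^\dagger O_i$ and $[a,O_i]$. These two operators and their counterparts for $O_i^\dagger$ control the distance of $O_i$ from the identity. A concentration inequality turns the single-mode shrinkage into exponential decay. ∎

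*Nonlinear grouping.—* Let $m_i$ be the photon count in mode $i$. Let $g_i$ be integer-valued functions that are constant for $m_i\ge d$, with $\sum_i\max|g_i|\le Q$. Consider
$$G(\Omega)=\Pr\Big[\sum_{i\in A}g_i(m_i)=\Omega\Big].$$
Examples are weighted click counts and the number of modes with a collision.

**Corollary 1 (Nonlinearly grouped probabilities).** *If $\|T\|\le\eta$, each $G(\Omega)$ can be approximated within $\epsilon$ in time $\mathrm{poly}(M,\log Q,1/\epsilon,\log\delta^{-1})$. The whole distribution can be approximated within $\ell_1$ error $\epsilon$ in time $\mathrm{poly}(M,Q,1/\epsilon,\log\delta^{-1})$. Both succeed with probability $1-\delta$.*

*Proof.* Put $J=2Q+1$. Theorem 1 applies to $Z_k=\langle\bigotimes_ie^{2\pi ikg_i(\hat n_i)/J}\rangle$. For $|\Omega|\le Q$, $G(\Omega)$ is the average of $e^{-2\pi ik\Omega/J}Z_k$ over $k\in\mathbb Z_J$.

For the first claim, sample $O(\epsilon^{-2}\log\delta^{-1})$ values of $k$ and estimate each $Z_k$ within $\epsilon/2$. For the second, estimate every $Z_k$ within $\epsilon/\sqrt J$ and use Parseval's identity and Cauchy–Schwarz. ∎

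*Discussion.—* At any constant loss rate, and for the inputs considered here, product observables of finite resolution give no superpolynomial advantage in additive estimation. This holds however the interferometer and the observable are chosen.

Theorem 1 does not contain the theorem of Ref. [2], which allows arbitrary product inputs and $\|T\|=1$. Our exponent $C$ is also very large, so the result is a statement about complexity and not a practical method.

The main remaining case is a lossless circuit measured on all outputs. Theorem 2 fails there, because interference can make a nontrivial product observable deterministic. Unbounded resolution and groupings with cross terms $m_im_j$ also remain open.

---

# Supplemental Material

## S1. Conventions and tools

We write $X\lesssim Y$ for $X\le CY$ with $C$ depending only on $\mathcal S,d,\eta$, and $X\asymp Y$ if both directions hold. Constants $C,c$ may change from line to line. We assume exact real arithmetic and exact sampling of explicit single-mode densities.

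Put $D=d+1$ and $B_{kl}=\langle k|B|l\rangle$. The index $j$ runs over occupied inputs, whose annihilation operators are $c_j$. We drop the output index $i$ when only one mode is involved.

Let $\mathcal L$ be the loss channel of transmissivity $\eta$. Since $T=\sqrt\eta\,W\sqrt\eta$, the state on $A$ is produced in three steps:

1. Replace each input by $\sigma_j=\mathcal L(\rho_j)$.
2. Apply the contraction $W$, completed with vacuum modes. Call the resulting state $\sigma$.
3. Apply $\mathcal L$ to every output.

We write $\langle\cdot\rangle_\eta$ for the final expectation when the parameter matters. Lemmas 1–3 hold for each fixed $\eta\in(0,1)$. In Sec. S5 we also use them for $\sqrt\eta$, with the same $W$ and the same weights.

A probability measure satisfies the logarithmic Sobolev inequality LSI($L$) if
$$\mathrm{Ent}(e^F)\le L\,\mathbb E\big[|\nabla F|^2e^F\big],\qquad \mathrm{Ent}(Y)=\mathbb E[Y\log Y]-\mathbb EY\log\mathbb EY.$$
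We use the following standard facts [18].

- LSI holds with an absolute constant for the uniform measure on a circle, and for densities $e^{-v}$ on $\mathbb R^n$ with $\nabla^2v\ge1$.
- A product of LSI($L$) measures satisfies LSI($L$).
- Multiplying the density by a factor between two positive constants multiplies $L$ by at most their ratio.
- For $Y\ge0$, $\mathbb E[XY]\le\mathrm{Ent}(Y)+\mathbb EY\log\mathbb Ee^X$.

## S2. Phase-space representation

We couple the Husimi variables used in Ref. [2] to bounded variables of positive-P type [19]. For a bounded function $f$ on $\mathbb C^A$, let $\hat f=\int f(x)|x\rangle\langle x|\,d^{2|A|}x/\pi^{|A|}$.

**Lemma 1.** *There is a random vector $(x,\alpha,\beta)$ such that, for all polynomials $p,q$,*
$$\mathrm{Tr}\big[q(a)^\dagger\hat f\,p(a)\,\sigma\big]=\mathbb E\big[f(x)\,p(W\alpha)\,\overline{q(W\beta)}\big].\tag{S1}$$
*It has the following properties.*

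- *Monomials in which $\alpha_j$ or $\bar\beta_j$ has exponent above $n_j$ contribute zero to (S1).*
- *The pairs $(\alpha_j,\beta_j)$ are independent and centered, with $|\alpha_j|=|\beta_j|=R$ for a constant $R$.*
- *The vector is a smooth $O(1)$-Lipschitz function of a variable satisfying LSI($L$), with $L=O(1)$.*
- *It can be sampled in $O(M^2)$ time after polynomial preprocessing.*

*Proof.* Fix $j$ and write $n=n_j$. The state $\sigma_j$ has zero mean and is supported on levels at most $n$.

It is positive definite on those levels. Indeed, the Kraus operators of $\mathcal L$ are $K_s\propto\eta^{\hat n/2}c^s$. If a vector $v$ has lowest level $m\le n$, then $K_{n-m}^\dagger v$ has lowest level $n$. Its contribution to $\langle v|\sigma_j|v\rangle$ is a positive multiple of $\langle n|\rho_j|n\rangle>0$.

Define $q_{rs}(\xi)=\langle\xi|c^r\sigma_jc^{\dagger s}|\xi\rangle/\pi$. It vanishes if $r>n$ or $s>n$. Positive definiteness gives
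$$|q_{rs}(\xi)|\lesssim q_{00}(\xi)\asymp(4n+|\xi|^2)^ne^{-|\xi|^2}.$$

Take $\xi\in\mathbb C$ and unit complex numbers $\zeta,\zeta'$ with density
$$q_{00}(\xi)+2\,\mathrm{Re}\sum_{(r,s)\ne(0,0)}R^{-r-s}q_{rs}(\xi)\,\bar\zeta^{\,r}\zeta'^{\,s},$$
relative to Lebesgue measure in $\xi$ and the uniform probability measures in $\zeta,\zeta'$. For a large constant $R$, this density lies between $q_{00}/2$ and $3q_{00}/2$.

The function $|\xi|^2-n\log(4n+|\xi|^2)$ has Hessian at least $3/2$, so the density satisfies LSI with a constant $O(1)$. It can be sampled by rejection in constant expected time.

Set $\alpha_j=R\zeta$ and $\beta_j=R\zeta'$. Integrating over the two circles gives
$$\mathbb E\big[f(\xi)\alpha_j^r\bar\beta_j^s\big]=\int f(\xi)\,q_{rs}(\xi)\,d^2\xi.$$
In particular, $\alpha_j$ and $\beta_j$ are centered.

Sample the inputs independently, and put $x=W\xi+(\mathbb 1-WW^\dagger)^{1/2}g$, where $g$ is a standard complex Gaussian vector representing the vacuum modes. An interferometer maps coherent states to coherent states, and the annihilation operators of the vacuum modes kill the state. Expanding $p$ and $q$ into monomials in the $c_j$ therefore gives (S1). ∎

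## S3. Single-mode estimates

For output $i$, let $H_i$ contain the $D$ columns with the largest $|W_{ij}|$, or all columns if there are fewer. Put $\tau=\sum_{j\notin H_i}|W_{ij}|^2$. Then
$$w_0=1,\qquad w_{l+1}\le w_l,\qquad \tau w_l\le(l+1)w_{l+1}\quad(l\le D).\tag{S2}$$
To see this, note that each monomial of $w_{l+1}$ arises between $1$ and $l+1$ times as a monomial of $w_l$ multiplied by some $|W_{ij}|^2$. The row has total weight at most one. The columns absent from a monomial of degree $l\le D$ have total weight at least $\tau$.

Define
$$b(\alpha)=\sum_{j\notin H_i}W_{ij}\alpha_j,\qquad y=|b(\alpha)|^2+|b(\beta)|^2,\qquad P_l(y)=\sum_{m=0}^lw_m\,y^{l-m}.$$
For $l\le D$, expand $(\sum_{j\in H_i}W_{ij}\alpha_j+b)^l$ and delete every term in which some $\alpha_j$ with $j\in H_i$ has exponent above $n_j$. Call the result $u_l(\alpha)$. By Lemma 1, $u_l(\alpha)$ may replace $(W\alpha)_i^l$ in (S1), simultaneously in all modes, and likewise for $\beta$.

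A surviving term of degree $m$ in the variables from $H_i$ has squared modulus $\lesssim w_my^{l-m}$. Also, $b$ is a sum of independent, centered, bounded terms, so $\mathbb Ey^k\lesssim\tau^k$ for $k\le3D$. Together with (S2), this gives
$$|u_l(\alpha)|^2+|u_l(\beta)|^2\lesssim P_l(y),\qquad\mathbb E\big[P_l(y)(1+y)^{2D}\big]\lesssim w_l.\tag{S3}$$

**Lemma 2.** *If $B\in\mathcal A_D$ is positive, then $\langle B\rangle\lesssim\sum_{l\le D}w_lB_{ll}$. If $B$ is also supported on levels at most $d$, then $\langle B\rangle\asymp\sum_{l\le d}w_lB_{ll}$.*

*Proof.* For a polynomial $p(a)=\sum_{l\le D}p_la^l$, put $N(p)^2=\mathrm{Tr}[p(a)^\dagger p(a)\sigma]$. We first show that
$$N(p)^2\asymp\sum_l|p_l|^2w_l.\tag{S4}$$
Equations (S1) and (S3) give $N(a^l)^2\lesssim w_l$, which proves the upper bound.

For the lower bound, orthogonalize $1,c_j,\dots,c_j^{n_j}$ in the inner product $\mathrm{Tr}[q(c_j)^\dagger p(c_j)\sigma_j]$. Positive definiteness of $\sigma_j$ yields monic polynomials $h_{j,r}$ of norm $\gtrsim1$, with $h_{j,0}=1$. Their products over $j$ are orthogonal.

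Suppose $p$ has degree $l$, and let $\sum_jr_j=l$ with $r_j\le n_j$. The coefficient of $\prod_jh_{j,r_j}$ in $p(\sum_jW_{ij}c_j)$ is $p_l\,l!\prod_jW_{ij}^{r_j}/r_j!$. Hence $|p_l|^2w_l\lesssim N(p)^2$. It follows that $N(p-p_la^l)\lesssim N(p)$, and downward induction on the degree proves (S4).

Now $B\le(D+1)\sum_{l\le D}B_{ll}\Pi_{\ge l}$, and $\langle\Pi_{\ge l}\rangle\le\langle a^{\dagger l}a^l\rangle\lesssim w_l$. This proves the first claim.

For the second claim it suffices to take $B=|v\rangle\langle v|$. Then $\mathcal L^\dagger(B)=p(a)^\dagger(1-\eta)^{\hat n}p(a)$ with $p_l=\eta^{l/2}\bar v_l/\sqrt{l!}$. If $N(p)=0$, (S4) leaves nothing to prove. Otherwise Jensen's inequality gives
$$\langle B\rangle\ge N(p)^2(1-\eta)^{N(ap)^2/N(p)^2}.$$
The exponent is $O(1)$ by (S2) and (S4), and (S4) completes the proof. ∎

For any $B\in\mathcal A_D$, monotonicity of the weights gives $\sum_{l\le D}w_l\|B|l\rangle\|^2\le\theta(B)^2$. Consequently,
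$$\langle B^\dagger B\rangle\lesssim\theta(B)^2,\qquad\theta(B^\dagger B)\lesssim\|B\|\,\theta(B).\tag{S5}$$

## S4. Estimation of weak observables

For $0<s\le1$, the operator $s^{\hat n}$ equals $\hat f_s$ with $f_s(x)=s^{-1}e^{-(1/s-1)|x|^2}$. The map $\mathcal L^\dagger$ replaces $a$ by $\sqrt\eta\,a$ in normally ordered expressions. Hence
$$\mathcal L^\dagger(|k\rangle\langle l|)=a^{\dagger k}\hat f_{kl}\,a^l\quad(k,l<D),\qquad \mathcal L^\dagger(\Pi_{\ge D})=a^{\dagger D}\hat f_{DD}\,a^D,$$
where
$$f_{kl}=\frac{\eta^{(k+l)/2}}{\sqrt{k!\,l!}}f_{1-\eta},\qquad f_{DD}=\frac{\eta^D}{(D-1)!}\int_0^1s^{D-1}f_{1-\eta s}\,ds.$$
Since $\eta<1$, these functions and their gradients are bounded by a constant.

For $B\in\mathcal A_D$, define
$$S_i(B)=\sum_{k,l}B_{kl}\,f_{kl}(x_i)\,\overline{u_k(\beta)}\,u_l(\alpha),$$
where the sum runs over $k,l<D$ and the pair $(D,D)$. Operators on different modes commute, so (S1) gives
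$$\mathbb E\prod_i\big(1+S_i(B_i)\big)=\Big\langle\bigotimes_i(\mathbb 1+B_i)\Big\rangle,\qquad \mathbb ES_i(B_i)=\langle B_i\rangle.\tag{S6}$$

**Lemma 3.** *There is a constant $\lambda_0\in(0,1]$ such that, whenever $B_i\in\mathcal A_D$ and $\|B_i\|\le\lambda_0$,*
$$\Big|\Big\langle\bigotimes_i(\mathbb 1+B_i)\Big\rangle\Big|^2\le\mathbb E\prod_i|1+S_i(B_i)|^2\le\exp\Big(2\,\mathrm{Re}\sum_i\langle B_i\rangle+C\sum_i\theta_i(B_i)^2\Big).$$

*Proof.* The first inequality follows from (S6). We prove the second in three steps.

*Step 1: a majorant.* Regard $S_i=S_i(B_i)$ as a function of
$$z_i=\big(x_i,\ (W_{ij}\alpha_j)_{j\in H_i},\ b_i(\alpha),\ (W_{ij}\beta_j)_{j\in H_i},\ b_i(\beta)\big).$$
The linear map $(x,\alpha,\beta)\mapsto(z_i)_{i\in A}$ has norm $O(1)$. Indeed, the columns of $W$ have norm at most one, so $\sum_i\sum_{j\in H_i}|W_{ij}\alpha_j|^2\le\|\alpha\|^2$. By Cauchy–Schwarz, $\|(b_i(\alpha))_i\|\le(1+\sqrt D)\|\alpha\|$.

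For a large enough constant $C_0$, put
$$V_i(y)=C_0(1+y)^{2D}\sum_{k,l}|(B_i)_{kl}|^2P_{\min(k,l)}(y).$$
Then
$$|S_i|^2+|\nabla_{z_i}S_i|^2\le V_i(y_i),\qquad\mathbb EV_i\lesssim\theta_i(B_i)^2.\tag{S7}$$
For the first bound, consider any term of $S_i$ or of its gradient. At least one of $u_k,u_l$ is undifferentiated, and its squared modulus is $\lesssim\max(P_k,P_l)\lesssim(1+y)^DP_{\min(k,l)}$. The other factor, differentiated or not, has squared modulus $\lesssim(1+y)^D$. The second bound follows from (S3).

*Step 2: gradient bounds.* The polynomial $V_i$ has degree at most $3D$ and nonnegative coefficients $\lesssim\lambda_0^2$. In particular, $yV_i'\le3DV_i$.

Given $\nu\in(0,1]$, we can choose $\lambda_0$ so that $V_i'/(1+V_i)\le\nu$ for all $y\ge0$. For $y\ge3D/\nu$ this follows from $yV_i'\le3DV_i$. For smaller $y$ it follows from the size of the coefficients.

Let $X_i=|1+S_i|^2+V_i$. By (S7), $X_i\ge(1+V_i)/3$. Using $|\nabla V_i|^2=4y_iV_i'^2$, we obtain
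$$|\nabla_{z_i}\log X_i|^2\lesssim\frac{V_i}{1+V_i},\qquad|\nabla_{z_i}\log(1+V_i)|^2\lesssim\frac{\nu V_i}{1+V_i}.$$

Set $\Phi=\sum_i\log X_i$ and $\Psi=\sum_i\log(1+V_i)$. Both are smooth and bounded. Since $V/(1+V)\le\log(1+V)$, the chain rule gives, in the variables that satisfy LSI($L$),
$$|\nabla\Phi|^2\le C_1\Psi,\qquad|\nabla\Psi|^2\le C_1\nu\Psi.$$
Here $C_1$ is independent of $\nu$ and $\lambda_0$. Put $\kappa=2LC_1$, enlarging $C_1$ so that $\kappa\ge1$, and choose $\nu=\kappa^{-2}$.

*Step 3: exponential moments.* We follow Herbst's argument and its variant by Bobkov and Götze [20]. Let $\psi(t)=\log\mathbb Ee^{t\Psi}$. Applying LSI to $t\Psi$ gives
$$(\psi(t)/t)'\le LC_1\nu\,\psi'(t).$$
Integrating from $0$ to $\kappa$ and using $LC_1\nu\kappa=1/2$ yields $\psi(\kappa)\le2\kappa\,\mathbb E\Psi$.

Next, LSI and the entropy inequality give
$$\mathrm{Ent}(e^{t\Phi})\le\frac{t^2}2\,\mathbb E\big[\kappa\Psi e^{t\Phi}\big]\le\frac{t^2}2\Big(\mathrm{Ent}(e^{t\Phi})+\psi(\kappa)\,\mathbb Ee^{t\Phi}\Big).$$
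For $0<t\le1$ this implies $(t^{-1}\log\mathbb Ee^{t\Phi})'\le\psi(\kappa)$. Therefore
$$\log\mathbb Ee^\Phi\le\mathbb E\Phi+2\kappa\,\mathbb E\Psi.$$

Finally, $\log X\le X-1$ gives $\mathbb E\Phi\le\sum_i(2\,\mathrm{Re}\langle B_i\rangle+2\,\mathbb EV_i)$, and $\mathbb E\Psi\le\sum_i\mathbb EV_i$. Since $\prod_i|1+S_i|^2\le e^\Phi$, (S7) finishes the proof. ∎

## S5. Proof of Theorem 2

For a contraction $O\in\mathcal A_d$ and $l\le d$, define
$$\gamma_l(O)=\langle l|(\mathbb 1-O^\dagger O)|l\rangle+\big\|[a,O]|l\rangle\big\|^2.$$

*Step 1: loss shrinks the observable.* Write $\tilde O=\mathcal L^\dagger(O)=J^\dagger(O\otimes\mathbb 1)J$, where $J$ is the beam-splitter isometry with environment mode $a_E$. The range of $J$ is the kernel of the annihilation operator $e=\sqrt{1-\eta}\,a-\sqrt\eta\,a_E$. Hence
$$\mathbb 1-JJ^\dagger=e^\dagger(ee^\dagger)^{-1}e,\qquad eOJ=\sqrt{1-\eta}\,[a,O]J.$$
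It follows that
$$\mathbb 1-\tilde O^\dagger\tilde O=J^\dagger(\mathbb 1-O^\dagger O)J+(1-\eta)\,J^\dagger[a,O]^\dagger(ee^\dagger)^{-1}[a,O]J.$$

We keep only the part in which the environment is empty, using three facts:

- $(ee^\dagger)^{-1}\ge(1+\hat n+\hat n_E)^{-1}\ge D^{-1}\Pi_{\le d}\otimes|0\rangle\langle0|_E$.
- $\langle0|_EJ=\eta^{\hat n/2}$.
- $[a,O]$ is supported on levels at most $d$, and $\Pi_{\le d}$ commutes with $O^\dagger O$.

These give
$$\mathbb 1-\tilde O^\dagger\tilde O\ \ge\ \Gamma:=\frac{1-\eta}{D}\,\eta^{\hat n/2}\Big(\Pi_{\le d}(\mathbb 1-O^\dagger O)+[a,O]^\dagger[a,O]\Big)\eta^{\hat n/2}.$$
Thus $0\le\Gamma\le\mathbb 1$, the operator $\Gamma$ is supported on levels at most $d$, and $\Gamma_{ll}\asymp\gamma_l(O)$.

*Step 2: the shrinkage accumulates.* We have $\langle\bigotimes_iO_i\rangle_\eta=\langle\bigotimes_i\tilde O_i\rangle_{\sqrt\eta}$. By Cauchy–Schwarz, for $0<\lambda\le1$,
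$$\Big|\Big\langle\bigotimes_iO_i\Big\rangle_\eta\Big|^2\le\Big\langle\bigotimes_i\tilde O_i^\dagger\tilde O_i\Big\rangle_{\sqrt\eta}\le\Big\langle\bigotimes_i(\mathbb 1-\lambda\Gamma_i)\Big\rangle_{\sqrt\eta}.$$
The bounds $|\Gamma_{kl}|^2\le\Gamma_{kk}\Gamma_{ll}$ and $\Gamma_{kk}\le1$, together with Lemma 2, give
$$\theta(\Gamma)^2\lesssim\sum_{l\le d}w_l\Gamma_{ll}\asymp\langle\Gamma\rangle_{\sqrt\eta}.$$
Apply Lemma 3 with parameter $\sqrt\eta$ and $B_i=-\lambda\Gamma_i$. For a small constant $\lambda$, the linear term in the exponent dominates the quadratic one. Repeating the argument for $O_i^\dagger$ and multiplying the two bounds yields
$$\Big|\Big\langle\bigotimes_iO_i\Big\rangle\Big|\le\exp\Big(-c\sum_i\sum_{l\le d}w_{i,l}\big[\gamma_l(O_i)+\gamma_l(O_i^\dagger)\big]\Big).\tag{S8}$$

*Step 3: comparison with $\Theta$.* Let $\Delta=O-\mathbb 1$, and recall that $0\le O_{00}\le1$. Then
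$$|\Delta_{00}|^2\le1-O_{00}^2=\langle0|(\mathbb 1-O^\dagger O)|0\rangle+\sum_{k\ge1}|O_{k0}|^2\le\gamma_0(O).$$
For $1\le k\le d$ and $l\le k$,
$$\langle k-1|[a,O]|l\rangle=\sqrt k\,\Delta_{kl}-\sqrt l\,\Delta_{k-1,l-1},$$
where the last term is absent if $l=0$. Iterating along a diagonal gives $|\Delta_{kl}|^2\lesssim\sum_{m\le l}\gamma_m(O)$ for $l\le k\le d$. The same argument for $O^\dagger$ bounds the entries with $k<l$.

The only further entry in $\theta(\Delta)$ is $\Delta_{DD}=\Delta_{dd}$. Since the weights decrease,
$$\theta(\Delta)^2\lesssim\sum_{l\le d}w_l\big[\gamma_l(O)+\gamma_l(O^\dagger)\big].$$
Moreover,
$$-2\,\mathrm{Re}\langle\Delta\rangle=\langle\Delta^\dagger\Delta\rangle+\langle\mathbb 1-O^\dagger O\rangle.$$
By (S5) and Lemma 2, this quantity obeys the same bound. Summing over $i$ and substituting into (S8) proves the theorem. ∎

## S6. Proof of Theorem 1

*Preprocessing.* The weights $w_{i,l}$ are coefficients of products of univariate polynomials. The normally ordered characteristic function of output $i$ is a product of rescaled input characteristic functions, so it is a polynomial of degree $O(M)$ in two variables. Its coefficients give the moments in the finite sum
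$$\big\langle|k\rangle\langle l|\big\rangle=\frac1{\sqrt{k!\,l!}}\sum_{s\ge0}\frac{(-1)^s}{s!}\big\langle a^{\dagger(k+s)}a^{l+s}\big\rangle.$$
Thus $\mu=\sum_i\langle\Delta_i\rangle$ and $\Theta$ can be computed in polynomial time. Note that $0\le-\mathrm{Re}\,\mu\le\Theta$.

If $e^{-c\Theta}\le\epsilon$, we output zero, which is correct by Theorem 2. From now on, $\Theta\lesssim\log(1/\epsilon)$. Define the entire function
$$h(t)=e^{-t\mu}Z(t),\qquad Z(t)=\Big\langle\bigotimes_i(\mathbb 1+t\Delta_i)\Big\rangle.$$
The target is $Z(1)=e^\mu h(1)$.

*A bound near $[0,1]$.* Put $\varrho=\lambda_0/16$. Let $t=t_0+s$ with $t_0\in[0,1]$ and $|s|\le\varrho$. The operator $\mathbb 1+t_0\Delta_i$ is a convex combination of contractions. Expanding around it gives
$$(\mathbb 1+t\Delta_i)^\dagger(\mathbb 1+t\Delta_i)\le\mathbb 1+B_i,\qquad B_i=s\Delta_i+\bar s\Delta_i^\dagger+3|s|\Delta_i^\dagger\Delta_i.$$
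Since $\|\Delta_i\|\le2$, we have $\|B_i\|\le16|s|\le\lambda_0$. Cauchy–Schwarz, Lemma 3 and (S5) now give
$$|Z(t)|^2\le\Big\langle\bigotimes_i(\mathbb 1+B_i)\Big\rangle\le e^{2\,\mathrm{Re}(s\mu)+C\Theta}.$$
Therefore
$$|h(t)|\le e^{-t_0\mathrm{Re}\,\mu+C\Theta}\le e^{C'\Theta}\qquad\text{whenever }\mathrm{dist}(t,[0,1])\le\varrho.\tag{S9}$$

*Analytic continuation.* Let
$$\varphi(z)=-\frac\varrho2\log(1-\chi z),\qquad\chi=1-e^{-1-2/\varrho}.$$
For $|z|\le1$, we have $-\varrho/2\le\mathrm{Re}\,\varphi\le1+\varrho/2$ and $|\mathrm{Im}\,\varphi|\le\pi\varrho/4$. Hence (S9) applies at $t=\varphi(z)$.

Also, $\varphi(z_0)=1$ at the constant $z_0=(1-e^{-2/\varrho})/\chi<1$. On the circle $|z|=1/2$ we have $|\varphi(z)|\le\varrho$.

Write $h(\varphi(z))=\sum_kh_kz^k$. Cauchy's estimate gives $|h_k|\le e^{C'\Theta}$. For some $K=O(\log\epsilon^{-1})$, the partial sum $\sum_{k<K}h_kz_0^k$ is therefore within $\epsilon/2$ of $h(1)$.

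*The estimator.* Draw $z$ uniformly from the circle $|z|=1/2$ and put $t=\varphi(z)$. Independently draw $(x,\alpha,\beta)$ as in Lemma 1, and evaluate
$$Y=e^{(1-t)\mu}\prod_{i\in A}\big(1+tS_i(\Delta_i)\big)\sum_{k<K}(z_0/z)^k.$$
By (S6) and Cauchy's formula, $\mathbb EY=e^\mu\sum_{k<K}h_kz_0^k$. Since $|e^\mu|\le1$, this is within $\epsilon/2$ of $Z(1)$.

Because $\|t\Delta_i\|\le\lambda_0$, Lemma 3 applies for every sampled $t$. The factor $e^{-t\mu}$ cancels the linear term in its exponent, and the sum over $k$ has modulus at most $2^K$. Hence
$$\mathbb E|Y|^2\le4^Ke^{C\Theta}\le\epsilon^{-O(1)}.$$

A median of means [21], applied to the real and imaginary parts, estimates $\mathbb EY$ within $\epsilon/2$ with probability $1-\delta$ from $\epsilon^{-O(1)}\log(1/\delta)$ samples. Each sample costs $O(M^2)$ operations. Restoring the phases removed from the $O_i$ completes the proof. ∎

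## References

[1] S. Aaronson and A. Arkhipov, The computational complexity of linear optics, STOC (2011).

[2] Y. Lim and C. Oh, Classical algorithms for estimating expectation values in linear-optical circuits, arXiv:2502.12882.

[3] C. Oh and Y. Lim, Classical algorithms for measurement-adaptive Gaussian circuits, arXiv:2509.00746.

[4] J. Senellart and P.-E. Emeriau, On the estimation of linear-optical amplitudes and probabilities with entangled input state, arXiv:2611.10500.

[5] B. Seron, H. Thomas, E. Araujo, A. Arkhipov, C. Oh, and L. Novo, Efficient classical algorithm for estimating linear statistics of Boson Sampling, arXiv:2609.35447.

[6] L. Monbroussou, H. Thomas, H. Mhiri, Z. Holmes, and E. Kashefi, Classical simulation and model concentration in passive linear optics, arXiv:2607.24728.

[7] R. Dou, H. Zhan, S. Wu, L. Zhang, and P. Yao, Classical algorithms for function computation in Gaussian boson sampling, arXiv:2609.38882.

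[8] B. Go and H. Jeong, Polynomial-time classical simulation of BosonSampling under any constant-fraction photon loss, arXiv:2610.27065.

[9] Y. Lim, Boson sampling is fragile to loss, arXiv:2611.01434.

[10] A. Angrisani and H. Mhiri, Polynomial-time classical simulation of boson and fermion sampling under thermal loss, arXiv:2611.08444.

[11] P. D. Drummond, B. Opanchuk, A. Dellios, and M. D. Reid, Simulating complex networks in phase space: Gaussian boson sampling, arXiv:2102.10341.

[12] Y. Lim and C. Oh, Approximating outcome probabilities of linear optical circuits, arXiv:2211.07184.

[13] S. Bravyi, D. Gosset, and Y. Liu, Classical simulation of peaked shallow quantum circuits, STOC (2024).

[14] M. Coudron, M. J. Gullans, J. Nelson, J. Rajakumar, and S. J. S. Tan, Polynomial-time additive-error estimation of output probabilities for shallow quantum circuits, arXiv:2610.02146.

[15] A. Barvinok, *Combinatorics and Complexity of Partition Functions* (Springer, 2016).

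[16] S. Bravyi, D. Gosset, and R. Movassagh, Classical algorithms for quantum mean values, arXiv:1909.11485.

[17] A. W. Marcus, D. A. Spielman, and N. Srivastava, Ann. of Math. **182**, 327 (2015).

[18] D. Bakry, I. Gentil, and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators* (Springer, 2014), Chap. 5.

[19] P. D. Drummond and C. W. Gardiner, J. Phys. A **13**, 2353 (1980).

[20] S. G. Bobkov and F. Götze, J. Funct. Anal. **163**, 1 (1999).

[21] M. R. Jerrum, L. G. Valiant, and V. V. Vazirani, Theor. Comput. Sci. **43**, 169 (1986).
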